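\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{{\bf Small-amplitude steady water waves with critical layers: a direct proof of the reduction theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional steady gravity waves with vorticity are studied near a shear flow that may contain counter-currents. Kozlov and Lokharu proved that all small waves are governed by a finite reversible system of ordinary differential equations. We give a short proof of their theorem which quotes no centre-manifold theorem. One explicit substitution, with an explicit inverse, makes Bernoulli's condition linear, and the invariant manifold is then found by successive approximations. The existence of non-symmetric waves is recovered as a consequence.
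\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two-dimensional steady gravity waves of small amplitude on a rotational flow of finite depth, without surface tension. The underlying stream may have critical layers, and then the dispersion equation can have any number of roots. Periodic waves on such streams were constructed by local bifurcation in \cite{Wahlen09} and \cite{EEW11}. A description of \emph{all} small waves is due to Kozlov and Lokharu \cite[Theorem 3.1]{KL}: they lie on an invariant manifold of dimension $2N$, where $N$ is the number of non-positive eigenvalues of the dispersion problem. This theorem yields non-symmetric waves \cite{KL}, as well as solitary waves with an interior stagnation point \cite{KKL20}.

The result belongs to spatial dynamics, a method originating with Kirchg\"assner \cite{Kirch82} in which the horizontal coordinate is treated as time. For water waves one usually makes the boundary conditions linear by a change of variables and then invokes the centre-manifold theorem of Mielke \cite{Mielke88,Mielke91} for quasilinear equations; see \cite{BGT96}, \cite{GW08} and, for a recent example, \cite{HLTZ26}. The proof in \cite{KL} is of this kind. Its change of variables involves parameter-dependent spectral projectors and is inverted through several operator and fixed point equations. It also uses a sharpened form of Mielke's theorem, whose proof is omitted there. Another route, which avoids a phase space, was developed by Chen, Walsh and Wheeler \cite{CWW22} and applied to solitary waves with vorticity in \cite{CWZ26}. It treats the case where the principal eigenvalue is zero, and it rests on the fixed point theory of Amick and Turner \cite{AT94} in weighted H\"older spaces.

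Here we prove the theorem of \cite{KL} in full, by an argument with two ingredients. The first is a triangular change of variables. We subtract from the stream function a term that depends only on the surface height and the vertical velocity. The height can still be read off from the boundary value of the difference, so there is no equation to solve when the substitution is inverted. The same formula removes the parameter from the boundary condition. The second ingredient is that, in the eigenfunction basis, each hyperbolic coordinate of a solution is just a moving average of the corresponding coordinate of the nonlinearity. Hence the Hardy--Littlewood maximal inequality gives the only linear estimate needed, and H\"older's inequality bounds all derivatives of the successive approximations. No resolvent estimates, operator-valued multiplier theorems or theorems on contractions in scales of Banach spaces are used.

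Several devices are borrowed. Integral corrections of the type used in \eqref{T} appear in \cite{KL}, following \cite{BGT96,GW08}, and explicit substitutions are familiar for waves with surface tension (see, for example, \cite{Nilsson}). The cut-off and the Lyapunov--Perron equation are classical, and their use in weighted $L^p$ spaces for quasilinear problems goes back to \cite{Mielke88}. Obtaining smoothness from uniform bounds on one more derivative is an idea found in \cite{Lanford73} and \cite{Henry81}. The duality argument in Lemma \ref{LK} follows Fefferman and Stein \cite{FS71}.

The problem is formulated in Section 2. In Section 3 we state the reduction theorem, Theorem \ref{T1}, and prove it in Subsections 3.5--3.7. Non-symmetric waves are treated in Section 4.

\section{Statement of the Problem}

Let the water occupy the region $0<Y<\eta(X)$, $X\in\RR$. In non-dimensional variables the stream function $\psi$ and the profile $\eta$ satisfy
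\begin{equation}\label{prob}
\begin{aligned}
&\psi_{XX}+\psi_{YY}+\omega(\psi)=0 &&\text{for } 0<Y<\eta(X),\\
&\psi=0 &&\text{on } Y=0,\\
&\psi=m,\quad |\nabla\psi|^2+2\eta=2Q &&\text{on } Y=\eta(X).
\end{aligned}
\end{equation}
The vorticity $\omega$, the mass flux $m$ and Bernoulli's constant $Q$ depend on a finite-dimensional parameter $\lambda$, which varies in a ball $\Lambda$ centred at $\lambda_\star$. For every $\lambda$ a stream solution $(\psi,\eta)=(u(Y;\lambda),d)$ is given:
\[
u''+\omega(u)=0,\quad u(0)=0,\quad u(d)=m,\quad k:=u'(d)\neq0,\quad 2Q=k^2+2d .
\]
As in \cite{KL}, the variables are scaled so that $d$ does not depend on $\lambda$. We assume that
\[
\omega\in C^{\nu+2}(\RR\times\Lambda),\qquad u\in C^{\nu+4}([0,d]\times\Lambda)
\]
for an integer $\nu\ge1$. (The H\"older continuity of the highest derivatives, assumed in \cite{KL}, will not be needed.) A star marks the value of a quantity at $\lambda_\star$. The theorem is local in $\lambda$, and we shrink $\Lambda$ finitely many times.

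We write $L^2$ and $H^n$ for the Lebesgue and Sobolev spaces on $(0,d)$, and $\langle\cdot,\cdot\rangle$ for the product in $L^2$. Functions in $H^n_b\subset H^n$ vanish at $0$, and functions in $H^1_0$ vanish at both ends. A map is of class $C^{\nu,1}$ if its derivatives up to order $\nu$ are locally Lipschitz.

\subsection{Dispersion equation}

Put $\kappa=1/k^2-\omega(m)/k$. The dispersion equation is the Sturm--Liouville problem
\begin{equation}\label{SL}
-\varphi''-\omega'(u)\varphi=\mu\varphi\ \ \text{on }(0,d),\qquad \varphi(0)=0,\quad \varphi'(d)=\kappa\varphi(d).
\end{equation}
We use the following standard facts about it. The eigenvalues $\mu_1<\mu_2<\cdots$ are simple and tend to infinity, and the normalized eigenfunctions $\varphi_j$ form an orthonormal basis of $L^2$. Each pair $(\mu_j,\varphi_j)\in\RR\times H^2_b$ is, like the coefficients, of class $C^{\nu+1}$ in $\lambda$. The self-adjoint operator defined by \eqref{SL} has domain $\{w\in H^2_b: w'(d)=\kappa w(d)\}$ and form domain $H^1_b$. Thus these two spaces are characterized by the convergence of
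\begin{equation}\label{norms}
\sum_j(1+|\mu_j|)^2\langle w,\varphi_j\rangle^2\qquad\text{and}\qquad\sum_j(1+|\mu_j|)\langle w,\varphi_j\rangle^2
\end{equation}
respectively, and on them the sums are equivalent to $\|w\|_{H^2}^2$ and $\|w\|^2_{H^1}$.

Throughout the paper $N\geq1$ is fixed by the assumption
\begin{equation}\label{spec}
\mu_1^\star<\dots<\mu_N^\star\le0<\mu_{N+1}^\star .
\end{equation}

\section{Reduction to a finite dimensional system}

The first three subsections recall the variables of \cite{KL} in which the theorem is stated.

\subsection{First order system}

For $x\in\RR$ and $0<z<d$ let
\[
\hat\Phi(x,z)=\psi\Big(x,\frac{z\eta(x)}{d}\Big),\qquad
\hat\Psi(x,z)=\frac{\eta(x)}{d}\,\psi_X\Big(x,\frac{z\eta(x)}{d}\Big).
\]
By the chain rule, \eqref{prob} becomes
\begin{equation}\label{sys}
\hat\Phi_x=\frac d\eta\hat\Psi+\frac{z\eta_x}{\eta}\hat\Phi_z,\qquad
\hat\Psi_x=\frac{\eta_x}{\eta}(z\hat\Psi)_z-\frac d\eta\hat\Phi_{zz}-\frac\eta d\,\omega(\hat\Phi),
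\end{equation}
with the following conditions at $z=0$ and $z=d$:
\begin{equation}\label{bc}
\hat\Phi(0)=\hat\Psi(0)=0,\qquad \hat\Phi(d)=m,\qquad \hat\Psi(d)^2+\hat\Phi_z(d)^2=P(\eta).
\end{equation}
Here $P(\eta)=\eta^2(2Q-2\eta)/d^2$. A \emph{state} is a triple $U=(\hat\Phi,\hat\Psi,\eta)\in H^2_b\times H^1_b\times\RR$ which is close to $(u,0,d)$ and satisfies \eqref{bc}. A \emph{solution} is a continuous curve of states which is of class $C^1$ in $H^1\times L^2\times\RR$ and satisfies \eqref{sys}.

At $z=d$ the first equation gives $\eta_x=-\hat\Psi(d)/\hat\Phi_z(d)$. Inserting this in \eqref{sys} and adding it as a third equation, we write the system as
\begin{equation}\label{V}
U_x=V(U;\lambda).
\end{equation}
The map $V$ is of class $C^{\nu+2}$ near $(u_\star,0,d;\lambda_\star)$ in $H^2_b\times H^1_b\times\RR\times\Lambda$, it takes values in $Z=H^1_0\times L^2\times\RR$, and $V(u,0,d;\lambda)=0$. The system is reversible: it is unchanged by $(x,\hat\Psi)\mapsto(-x,-\hat\Psi)$.

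Put $\zeta=\eta-d$. Since $P(d)=k^2$ and $P'(d)=2k^2/d-2$, the last condition in \eqref{bc} reads $\hat\Phi_z(d)=b(\eta,\hat\Psi(d))$, where
\begin{equation}\label{b}
b(\eta,s)=\operatorname{sgn}(k)\sqrt{P(\eta)-s^2}=k+\Big(\frac kd-\frac1k\Big)\zeta+O(\zeta^2+s^2).
\end{equation}
The function $b$ is even in $s$ and analytic in $(\eta,s,k)$.

\subsection{Linearization}

Following \cite{EEW11} and \cite{KL}, we describe a state by
\begin{equation}\label{good}
\Phi=\hat\Phi-u-\frac{zu'}{d}\zeta,\qquad\Psi=\hat\Psi .
\end{equation}
The state is determined by $(\Phi,\Psi)$, because $\zeta=-\Phi(d)/k$. The right-hand sides in \eqref{sys} have the linear parts
\[
\Psi+\frac{zu'}{d}\zeta_x\qquad\text{and}\qquad-\big(\partial_z^2+\omega'(u)\big)\Big(\Phi+\frac{zu'}d\zeta\Big)+\frac{2u''}{d}\zeta .
\]
Moreover, $\hat\Phi_z(d)=k+(k/d-1/k)\zeta+\Phi_z(d)-\kappa\Phi(d)$ and
\begin{equation}\label{zu}
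\big(\partial_z^2+\omega'(u)\big)(zu')=2u''.
\end{equation}
Hence the problem takes the form
\begin{equation}\label{lin}
\Phi_x=\Psi+N_1,\quad \Psi_x=-\Phi_{zz}-\omega'(u)\Phi+N_2,\quad \Phi_z(d)-\kappa\Phi(d)=N_3,
\end{equation}
where $N_3$ is the remainder in \eqref{b} at $s=\Psi(d)$. The terms $N_1\in H^1_b$, $N_2\in L^2$ and $N_3\in\RR$ are $C^{\nu+1}$ functions of $(\Phi,\Psi,\lambda)$ of size $O(\|\Phi\|_{H^2}^2+\|\Psi\|_{H^1}^2)$. The first is odd in $\Psi$ and the other two are even. We shall not need formulas for them.

\subsection{Spectral decomposition}

Let $\alpha_j=\langle\Phi,\varphi_j\rangle$ and $\beta_j=\langle\Psi,\varphi_j\rangle$. By \eqref{lin} and Green's formula, every solution satisfies
\begin{equation}\label{modes}
\alpha_j'=\beta_j+F_{1j}(\Phi,\Psi),\qquad \beta_j'=\mu_j\alpha_j+F_{2j}(\Phi,\Psi),\qquad j\ge1,
\end{equation}
where $F_{1j}=\langle N_1,\varphi_j\rangle$ and $F_{2j}=\langle N_2,\varphi_j\rangle-N_3\varphi_j(d)$. We put $\alpha=(\alpha_1,\dots,\alpha_N)$, $\beta=(\beta_1,\dots,\beta_N)$ and write
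\begin{equation}\label{split}
\Phi=\sum_{j=1}^N\alpha_j\varphi_j+\widetilde\phi,\qquad \Psi=\sum_{j=1}^N\beta_j\varphi_j+\widetilde\psi .
\end{equation}
Then $\widetilde\phi\in\widetilde{\mathcal H}^2_\lambda$ and $\widetilde\psi\in\widetilde{\mathcal H}^1_\lambda$, where $\widetilde{\mathcal H}^n_\lambda$ consists of the functions in $H^n_b$ that are orthogonal in $L^2$ to $\varphi_1,\dots,\varphi_N$.

\subsection{Main result}

\begin{theorem}[Kozlov and Lokharu]\label{T1}
Let \eqref{spec} hold and let $\Lambda$ be small enough. Then there are balls $W\subset\RR^{2N}$, $W_2\subset\widetilde{\mathcal H}^2_\lambda$ and $W_1\subset\widetilde{\mathcal H}^1_\lambda$ about the origins, with radii independent of $\lambda$, and maps
\[
h(\cdot\,;\lambda):W\to W_2,\qquad g(\cdot\,;\lambda):W\to W_1,\qquad\lambda\in\Lambda,
\]
with the following properties.

\smallskip
1). The map $(h,g):W\times\Lambda\to H^2\times H^1$ is of class $C^\nu$, its derivatives up to order $\nu$ are bounded and Lipschitz, and, uniformly in $\lambda$,
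\begin{equation}\label{quad}
\|h\|_{H^2}+\|g\|_{H^1}\le C(|\alpha|^2+|\beta|^2).
\end{equation}

2). Let $M^\lambda$ be the set of triples $(\hat\Phi,\hat\Psi,\eta)$ given by \eqref{good}, \eqref{split} and $\eta=d-\Phi(d)/k$ with
\[
\widetilde\phi=h(\alpha,\beta;\lambda),\qquad\widetilde\psi=g(\alpha,\beta;\lambda),\qquad(\alpha,\beta)\in W .
\]
Let $f_{1j}$ and $f_{2j}$ be the values of $F_{1j}$ and $F_{2j}$ on $M^\lambda$, and consider the reduced system
\begin{equation}\label{red}
\alpha_j'=\beta_j+f_{1j}(\alpha,\beta;\lambda),\quad\beta_j'=\mu_j\alpha_j+f_{2j}(\alpha,\beta;\lambda),\quad j=1,\dots,N .
\end{equation}
Then:
\begin{itemize}
\item[(i)] $M^\lambda$ is a locally invariant manifold of states: each of its points lies on exactly one solution of \eqref{sys}, \eqref{bc} contained in $M^\lambda$, and this solution continues on $M^\lambda$ for as long as $(\alpha,\beta)$ stays in $W$;
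\item[(ii)] a solution of \eqref{sys}, \eqref{bc} such that $(\alpha,\beta)\in W$ and $(\widetilde\phi,\widetilde\psi)\in W_2\times W_1$ for all $x\in\RR$ is contained in $M^\lambda$;
\item[(iii)] for every solution $(\alpha,\beta):(x_1,x_2)\to W$ of \eqref{red}, the corresponding curve in $M^\lambda$ solves \eqref{sys}, \eqref{bc};
\item[(iv)] system \eqref{red} is reversible under $(\alpha,\beta)\mapsto(\alpha,-\beta)$.
\end{itemize}
\end{theorem}

We have corrected two misprints of the arXiv version of \cite{KL}, which has $\mu_j^2$ for $\mu_j$ in \eqref{red} and $\omega(1)$ for $\omega(m)$ in the definition of $\kappa$.

\subsection{An explicit change of variables}

We transfer the problem to the spaces
\[
E=\{(w,v)\in H^2_b\times H^1_b:\ w'(d)=\kappa_\star w(d)\},\qquad E_0=H^1_b\times L^2,
\]
which do not depend on $\lambda$. Let $\tilde b(\eta,s)=b(\eta,s)-k-(k_\star/d-1/k_\star)\zeta$ and
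\begin{equation}\label{T}
T(\eta,v)(z)=u(z)+\frac{zu_\star'(z)}{d}\,\zeta-\frac zd\int_z^d\tilde b(\eta,v(t))\,dt .
\end{equation}
The new unknown is $y=(w,v)$, where
\begin{equation}\label{chart}
w=\hat\Phi-T(\eta,\hat\Psi),\qquad v=\hat\Psi .
\end{equation}

\begin{lemma}\label{Lchart}
Formula \eqref{chart} maps the states bijectively onto a neighbourhood of the origin in $E$ and sends $(u,0,d)$ to $0$. Its inverse is
\begin{equation}\label{inv}
\eta=d-w(d)/k_\star,\qquad\hat\Psi=v,\qquad\hat\Phi=w+T(\eta,v).
\end{equation}
Both maps are of class $C^{\nu+2}$, jointly with $\lambda$, and $(\Phi,\Psi)=y+O(\|y\|_E^2)$ for $\lambda=\lambda_\star$. Solutions correspond to curves $y$, continuous in $E$ and $C^1$ in $E_0$, that satisfy
\begin{equation}\label{abs}
y_x=Ly+G(y;\lambda),\qquad L(w,v)=(v,\,-w''-\omega_\star'(u_\star)w).
\end{equation}
Here $G$ is of class $C^{\nu+2}$ near $(0,\lambda_\star)\in E\times\Lambda$ with values in $E_0$, and
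\begin{equation}\label{G0}
G(0;\lambda)=0,\qquad D_yG(0;\lambda_\star)=0 .
\end{equation}
Equation \eqref{abs} is reversible under $\varrho(w,v)=(w,-v)$.
\end{lemma}

\begin{proof}
Since $H^1$ is a Banach algebra and $\tilde b$ is analytic, $T$ is a $C^{\nu+2}$ function of $(\eta,v,\lambda)\in\RR\times H^1_b\times\Lambda$ with values in $H^2_b$. Also $T(d,0)=u$, because $\tilde b(d,0)=0$. At $z=d$ we have
\[
T=m+k_\star\zeta,\qquad T_z=b(\eta,v(d))+\kappa_\star k_\star\zeta .
\]
So $\hat\Phi(d)=m$ is equivalent to $w(d)=-k_\star\zeta$, and when this holds,
\[
\hat\Phi_z(d)-b(\eta,\hat\Psi(d))=w'(d)-\kappa_\star w(d).
\]
This proves that \eqref{chart} and \eqref{inv} are mutually inverse maps between states and small elements of $E$.

The derivative of $T$ with respect to $(\eta,v)$ is
\[
DT[\dot\eta,\dot v]=\frac{zu_\star'}{d}\,\dot\eta-\frac zd\int_z^d(\tilde b_\eta\dot\eta+\tilde b_s\dot v)\,dt .
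\]
It is also a bounded operator $\RR\times L^2\to H^1_b$, and as such it is of class $C^{\nu+2}$ in $(\eta,v,\lambda)$. Since $H^1\subset L^\infty$, the chain rule $\partial_xT=DT[\eta_x,v_x]$ holds in $H^1$ whenever $\eta$ is $C^1$ and $v$ is continuous in $H^1$ and $C^1$ in $L^2$. Hence \eqref{chart} and \eqref{inv} preserve the regularity required of solutions, and
\[
y_x=JU_x,\qquad\text{where}\quad J(\dot\phi,\dot v,\dot\eta)=(\dot\phi-DT[\dot\eta,\dot v],\ \dot v).
\]
The operator $J:Z\to E_0$ is injective, since its first component equals $-k_\star\dot\eta$ at $z=d$. Both $U_x$ and $V$ belong to $Z$, so \eqref{V} is equivalent to $y_x=JV$. We define $G=JV-Ly$. It is of class $C^{\nu+2}$ and vanishes at $y=0$.

For $\lambda=\lambda_\star$ the function $\tilde b$ vanishes to second order at $(d,0)$, by \eqref{b}. Then \eqref{chart} and \eqref{good} agree up to quadratic terms, and $J$ at $y=0$ is the differential of \eqref{good}. By \eqref{lin} the linear part of $JV$ is therefore $L$, which gives \eqref{G0}. Reversibility is preserved because $\tilde b$ is even in $s$.
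\end{proof}

\subsection{Successive approximations}

Let $w_j$ and $v_j$ be the coefficients of $w$ and $v$ in the basis $\{\varphi_j^\star\}$. For $j>N$ put $r_{\pm j}=\pm\sqrt{\mu_j^\star}$, and introduce the coordinates
\[
y_0=(w_1,\dots,w_N,v_1,\dots,v_N),\qquad y_i=r_i\big(r_iw_{|i|}-v_{|i|}\big)\quad\text{for } |i|>N .
\]
By \eqref{norms} they identify $E$ with the Hilbert space $\RR^{2N}\times\ell^2$, whose norm we denote by $|\cdot|$. In this norm $\varrho$ is an isometry. For the same reason, $G\in E_0$ means that $R=(G_0,(G_i/r_i))$ belongs to $\RR^{2N}\times\ell^2=E$. Equation \eqref{abs} becomes
\begin{equation}\label{diag}
y_0'=Ay_0+R_0(y;\lambda),\qquad y_i'=-r_i\big(y_i-R_i(y;\lambda)\big),\quad|i|>N,
\end{equation}
where $R$ is a $C^{\nu+2}$ map into $E$. The matrix $A$ acts by $(w_j,v_j)\mapsto(v_j,\mu_j^\star w_j)$, so $\|e^{xA}\|\le C(1+|x|)$ by \eqref{spec}. Conversely, a continuous curve in $E$ that satisfies \eqref{diag} solves \eqref{abs}, as one sees by integrating in $x$.

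Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. \emph{From now on $R$ is replaced by $\chi(|y|^2/\delta^2)R$}, with a small $\delta>0$. System \eqref{diag} remains reversible and is unchanged for $|y|\le\delta$. The new $R$ is bounded on $E\times\Lambda$ together with its derivatives up to order $n:=\nu+2$, and by \eqref{G0}
\begin{equation}\label{theta}
\theta:=\sup\|D_yR\|\le C(\delta+\operatorname{diam}\Lambda).
\end{equation}

Let $\sigma=r_{N+1}$, and let $\LL^p$ be the space $L^p(\RR;E)$ for the finite measure $e^{-\sigma|x|}dx$, with norm $\|\cdot\|_p$. Define an operator $K$ by
\[
(Kf)_0(x)=\int_0^xe^{(x-t)A}f_0(t)\,dt,\qquad (Kf)_i(x)=\int_0^\infty e^{-t}f_i(x-t/r_i)\,dt .
\]

\begin{lemma}\label{LK}
The operator $K$ is bounded on $\LL^p$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
Put $\tilde f=e^{-\sigma|x|/p}f$. If $t$ lies between $0$ and $x$, then $|x|-|t|=|x-t|$. Hence $e^{-\sigma|x|/p}|(Kf)_0|$ is at most the convolution of $|\tilde f|$ with the integrable function $C(1+|x|)e^{-\sigma|x|/p}$, which settles this component.

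For the others, $\sigma/(p|r_i|)\le1/2$ and the Cauchy--Schwarz inequality give
\[
e^{-2\sigma|x|/p}\sum_i|(Kf)_i(x)|^2\le2\sum_i\int_0^\infty e^{-t/2}|\tilde f_i(x-t/r_i)|^2\,dt .
\]
To estimate this in $L^{p/2}(dx)$, integrate it against a function $\xi\ge0$ of unit norm in $L^s(dx)$, where $s\in(1,\infty]$ is conjugate to $p/2$. Let $\xi^*(x)$ be the supremum of the means of $\xi$ over intervals with endpoint $x$. An integration by parts shows that
\[
\int_0^\infty e^{-t/2}\xi(x+t/r)\,dt\le2\xi^*(x)\qquad\text{for all }r\ne0 .
\]
So the result is at most $4\int|\tilde f|^2\xi^*dx\le4\|f\|_p^2\|\xi^*\|_{L^s}$. It remains to apply the Hardy--Littlewood inequality $\|\xi^*\|_{L^s}\le C_s\|\xi\|_{L^s}$, valid for $1<s\le\infty$ (see \cite[Chapter I]{Stein70}).
\end{proof}

Put $p_q=2n/q$ for $1\le q\le n$, and $p_0=2n$; in particular, $p_n=2$. Using \eqref{theta}, we fix $\delta$ and $\Lambda$ so that $\theta\|K\|\le1/2$ in each of the spaces $\LL^{p_q}$.

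\begin{proposition}\label{P}
For every $a\in\RR^{2N}$ and $\lambda\in\Lambda$, system \eqref{diag} has exactly one continuous solution $y(\cdot\,;a,\lambda)\in\LL^2$ with $y_0(0)=a$. It satisfies $\|y\|_2\le C|a|$, and the map $(x,a,\lambda)\mapsto y\in E$ is of class $C^{\nu,1}$.
\end{proposition}

\begin{proof}
None of the functions $e^{-r_ix}$ is square integrable with the weight $e^{-\sigma|x|}$. Therefore a continuous $y\in\LL^2$ solves \eqref{diag} with $y_0(0)=a$ if and only if
\[
y=e^{xA}a+KR(y;\lambda).
\]
The right-hand side is a contraction of $\LL^2$ with constant $1/2$. So there is a unique fixed point $y$, and $\|y\|_2\le C|a|$ because $R(0;\lambda)=0$. We have to prove its regularity, continuity included.

Let $\Pi_l$ be the orthogonal projector in $E$ that deletes the coordinates with $|i|>l$, and put
\[
y^{0}=0,\qquad R^{l}=R(y^{l};\lambda),\qquad y^{l+1}=e^{xA}a+K\Pi_lR^{l}.
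\]
Then $\|y^{l+1}-y\|_2\le\frac12\|y^l-y\|_2+C\|(I-\Pi_l)R(y;\lambda)\|_2$. The last term tends to zero by dominated convergence, so $y^l\to y$ in $\LL^2$. Each $y^l$ has finitely many non-zero coordinates. Differentiation under the integral sign shows, by induction on $l$, that $y^l$ is of class $C^n$ in $(x,a,\lambda)$ and that its derivatives grow at most polynomially in $x$.

We claim that for every partial derivative $\partial$ in $(x,a,\lambda)$ of order $q\le n$
\begin{equation}\label{claim}
\|\partial y^l\|_{p_q}+\|\partial R^l\|_{p_q}\le C,
\end{equation}
uniformly in $l$, in $\lambda$, and for $a$ in a bounded set. For $q=0$ this holds because $R$ is bounded. Let $q\ge1$ and assume the claim for lower orders. By the chain rule, $\partial R^l-D_yR\,\partial y^l$ is bounded by a constant times a finite sum of products $|\partial_1y^l|\cdots|\partial_sy^l|$, $s\ge0$, where the orders $q_1,\dots,q_s$ lie in $[1,q-1]$ and have sum at most $q$. Since $1/p_{q_1}+\dots+1/p_{q_s}\le1/p_q$ and the measure is finite, H\"older's inequality gives
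\[
\|\partial R^l\|_{p_q}\le\theta\|\partial y^l\|_{p_q}+C .
\]
Next, $\partial$ commutes with $K\Pi_l$, except in the zeroth component when $\partial=\partial_x\partial'$. In that case $\partial y_0^{l+1}=A\partial'y_0^{l+1}+\partial'R_0^l$ is bounded by the induction hypothesis. In all cases, therefore,
\[
\|\partial y^{l+1}\|_{p_q}\le\|K\|\,\|\partial R^l\|_{p_q}+C\le\tfrac12\|\partial y^l\|_{p_q}+C ,
\]
and \eqref{claim} follows.

All $p_q$ are at least $2$. Hence \eqref{claim} and Sobolev's embedding in the variable $x$ show that $\{y^l\}$ is bounded in $C^{n-1}=C^{\nu+1}$ on every compact box in the variables $(x,a,\lambda)$. Being equicontinuous, and convergent in $\LL^2$ for each $(a,\lambda)$, the sequence converges uniformly on the box. By the interpolation inequality $\|f\|_{C^\nu}^{\nu+1}\le C\|f\|_{C^0}\|f\|_{C^{\nu+1}}^{\nu}$ it converges in $C^\nu$. The Lipschitz bounds for the derivatives pass to the limit.
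\end{proof}

\subsection{Proof of Theorem \protect\ref{T1}}

Put $\Gamma(a;\lambda)=y(0;a,\lambda)$. Translations and reflection in $x$ preserve $\LL^2$. So the uniqueness in Proposition \ref{P} gives $\Gamma(0;\lambda)=0$, $\Gamma(\varrho a;\lambda)=\varrho\Gamma(a;\lambda)$ and
\begin{equation}\label{graph}
y(x)=\Gamma(y_0(x);\lambda),\qquad x\in\RR,
\end{equation}
for every continuous solution $y\in\LL^2$ of \eqref{diag}.

\medskip
\emph{Definition of $h$ and $g$.} For small $a$ let $\Theta(a;\lambda)=(\Phi,\Psi)$ describe the state that corresponds to $\Gamma(a;\lambda)$ by \eqref{inv}. The maps $\lambda\mapsto u',\varphi_j\in H^2$ are of class $C^{\nu+1}$. Thus $\Theta$ and its components $\alpha,\beta,\widetilde\phi,\widetilde\psi$ in \eqref{split} are $C^{\nu,1}$ functions of $(a,\lambda)$, and they vanish at $a=0$. For $\lambda=\lambda_\star$ Lemma \ref{Lchart} gives $(\alpha,\beta)=a+O(|a|^2)$. By the implicit function theorem in $\RR^{2N}$, after shrinking $\Lambda$, there are balls $B$ and $W$ about the origin such that $|\Gamma|<\delta$ on $B\times\Lambda$ and each $(\alpha,\beta)\in W$ is attained at exactly one point $a(\alpha,\beta;\lambda)\in B$. This function is of class $C^{\nu,1}$. We define $(h,g)$ as the value of $(\widetilde\phi,\widetilde\psi)$ at $a(\alpha,\beta;\lambda)$. For slightly smaller $W$ and $\Lambda$ it has the regularity stated in 1).

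\medskip
\emph{The quadratic estimate.} We may assume that $2\sqrt{\mu_{N+1}(\lambda)}>\sigma$ on $\Lambda$. Fix $\lambda$ and $a$, and let $t\to0$. On any bounded interval $y(\cdot\,;ta,\lambda)$ is $O(t)$, so it eventually avoids the cut-off and yields a solution $(\Phi,\Psi)$ of \eqref{lin}. Let $\dot\alpha_j$ and $\dot\beta_j$ be the limits of $\alpha_j/t$ and $\beta_j/t$. Since $F_{1j},F_{2j}=O(t^2)$, equations \eqref{modes} give
\[
\dot\alpha_j'=\dot\beta_j,\qquad\dot\beta_j'=\mu_j\dot\alpha_j\qquad\text{on }\RR .
\]
By the bound $\|y\|_2\le C|ta|$ and Fatou's lemma, $\dot\alpha_j$ is square integrable with the weight $e^{-\sigma|x|}$. For $j>N$ it is a combination of $e^{\pm\sqrt{\mu_j}x}$, and so $\dot\alpha_j=\dot\beta_j=0$. At $x=0$ this says that the $a$-derivative of $(\widetilde\phi,\widetilde\psi)$ vanishes at $a=0$. Thus, for every $\lambda$, the map $(h,g)$ vanishes at the origin together with its derivative in $(\alpha,\beta)$. That derivative is Lipschitz, and \eqref{quad} follows.

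Choose $\varepsilon>0$, independent of $\lambda$, so that $|y|<\delta$ and $y_0\in B$ for every state with $|(\alpha,\beta)|$, $\|\widetilde\phi\|_{H^2}$ and $\|\widetilde\psi\|_{H^1}$ less than $\varepsilon$. Let $W_2$ and $W_1$ have radius $\varepsilon$. Shrink $W$ so that its radius is less than $\varepsilon$ and $(h,g)$ takes values in $W_2\times W_1$. This completes the proof of 1).

\medskip
\emph{Properties (i) and (iii).} In the variable $y$, the manifold $M^\lambda$ is the image under $\Gamma(\cdot\,;\lambda)$ of the open set $B_\lambda=a(W;\lambda)\subset B$. Let $a\in B_\lambda$. By \eqref{graph}, the curve $y(\cdot\,;a,\lambda)$ stays on $M^\lambda$ while $y_0\in B_\lambda$. There the cut-off is inactive, so the curve is a solution of \eqref{sys}, \eqref{bc}. Thus a solution contained in $M^\lambda$ passes through every point of $M^\lambda$. By \eqref{modes}, the coordinates $(\alpha,\beta)$ of any such solution satisfy \eqref{red}. The right-hand side of \eqref{red} is Lipschitz, so its Cauchy problem has a unique solution. Consequently the solution on $M^\lambda$ through a given point is unique, and every solution of \eqref{red} in $W$ coincides, near each $x$, with the coordinates of a solution on $M^\lambda$. This proves (iii) and (i).

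\medskip
\emph{Property (ii).} By the choice of $\varepsilon$, such a solution has $|y|<\delta$ and $y_0\in B$ on $\RR$. So it solves \eqref{diag}, belongs to $\LL^2$ and satisfies \eqref{graph}. Since $(\alpha,\beta)\in W$, we get $y_0=a(\alpha,\beta;\lambda)$, and the solution lies in $M^\lambda$.

\medskip
\emph{Property (iv).} The map $\Theta$ commutes with the change of sign of the second component. Hence $h$ is even and $g$ is odd in $\beta$. By the parity of $N_1$, $N_2$ and $N_3$, each $f_{1j}$ is odd and each $f_{2j}$ is even in $\beta$. The theorem is proved. \qed

\begin{remark}
The solution in (i) is also unique among solutions that are not assumed to lie on $M^\lambda$. Indeed, let two solutions have the same state at $x_0$. In the common part of the two flows, the difference $f\in H^2_{\rm loc}$ of their stream functions satisfies $|\Delta f|\le C|f|$ and has zero Cauchy data on $X=x_0$. Such a function vanishes identically by Carleman's unique continuation theorem \cite[Section 17.2]{Hormander}. The profiles then agree as well, since $\psi=m$ on the surface and $\psi_Y\neq0$ near it.
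\end{remark}

\section{Non-symmetric steady waves}

For completeness we deduce the application given in \cite{KL}. The dimension count is theirs; of the Hamiltonian structure, only the conservation of the flow force is needed. Let $\lambda=\lambda_\star$. We call a solution of \eqref{red} \emph{symmetric} if $\alpha$ is even about some point $x_0$. This is the case whenever the corresponding flow is symmetric about a vertical line.

\begin{theorem}[Kozlov and Lokharu]
Let $\mu_N^\star<0$. Then the origin has an open neighbourhood $W_\star\subset W$ such that: (i) for all initial data in $W_\star$, system \eqref{red} has a unique solution defined on $\RR$; (ii) the points of $W_\star$ that lie on symmetric solutions form a set of Hausdorff dimension at most $N+1$.
\end{theorem}

In particular, for $N\ge2$ almost every point of $W_\star$ gives a non-symmetric wave.

\begin{proof}
Let $\Omega(p)=\int_m^p\omega(t)\,dt$, and consider the flow force
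\[
S=Q\eta-\frac{\eta^2}2+\int_0^d\Big[\frac d{2\eta}\big(\hat\Phi_z^2-\hat\Psi^2\big)-\frac\eta d\,\Omega(\hat\Phi)\Big]dz .
\]
In the original variables the integral is $\int_0^\eta[\frac12(\psi_Y^2-\psi_X^2)-\Omega(\psi)]\,dY$, and the $X$-derivative of this integrand is $(\psi_X\psi_Y)_Y$. We have $\psi_X=0$ on the bottom and $\psi_X=-\eta'\psi_Y$ on the surface. Therefore
\[
S'=\eta'\Big(Q-\eta-\tfrac12|\nabla\psi|^2\Big)\Big|_{Y=\eta}=0 .
\]

We expand $S$ in $\tau=\zeta/d$, $\phi=\hat\Phi-u\in H^1_0$ and $\Psi$. The linear terms cancel, because $\frac12u'^2+\Omega(u)=Q-d$ and $\langle u',\phi'\rangle=\langle\omega(u),\phi\rangle$. Twice the quadratic part equals
\begin{multline*}
\int_0^d\big(\phi'^2-\omega'(u)\phi^2+4\tau u''\phi+\tau^2u'^2-\Psi^2\big)dz-\zeta^2\\
=\int_0^d\big(\Phi_z^2-\omega'(u)\Phi^2-\Psi^2\big)dz-\kappa\Phi(d)^2=\sum_{j\ge1}(\mu_j\alpha_j^2-\beta_j^2).
\end{multline*}
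To check the first equality, substitute $\Phi=\phi-\tau zu'$ and integrate by parts using \eqref{zu} and $\kappa k^2=1+ku''(d)$. By \eqref{quad}, on $M^{\lambda_\star}$ we have
\[
S=\mathrm{const}-\frac12\sum_{j=1}^N\big(|\mu_j^\star|\alpha_j^2+\beta_j^2\big)+O(|\alpha|^3+|\beta|^3).
\]
So the first integral $S$ of \eqref{red} has a strict local maximum at the origin. Hence the origin has arbitrarily small invariant open neighbourhoods $W_\star$ with compact closure in $W$. This proves (i).

The vector $f_1=(f_{1j})$ is odd in $\beta$ and its derivative vanishes at the origin, so $|f_1|\le|\beta|/2$ on a small $W_\star$. A symmetric solution has $\beta+f_1=\alpha'=0$ at $x_0$, and therefore $\beta(x_0)=0$. Thus the set in (ii) is contained in the image of $(W_\star\cap\{\beta=0\})\times\RR$ under the flow of \eqref{red}. The flow is locally Lipschitz, so this image has dimension at most $N+1$.
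\end{proof}

\end{document}
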